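\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{W^{1,N}_0(\Omega)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\title{\bf A short existence proof for semipositone problems with critical Trudinger-Moser nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Perera and Sim on positive solutions of a semipositone $N$-Laplacian problem with critical exponential growth. Testing the equation with $\min\{u,M\}$, for an explicit constant $M$, bounds the norm of $(u - M)^+$ by the energy of $u$. The resulting a priori estimate yields both the Palais-Smale condition and uniform regularity, and no concentration compactness argument is needed.
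\end{abstract}

\section{Introduction}

Let $\Omega \subset \R^N$, $N \ge 2$, be a bounded domain with smooth boundary. Critical growth for the $N$-Laplacian $\Delta_N u = \operatorname{div}\, (|\nabla u|^{N-2}\, \nabla u)$ is determined by the inequality of Trudinger \cite{Tr} and Moser \cite{Mo},
\begin{equation} \label{TM}
\sup_{u \in \W,\ \norm{u} \le 1} \int_\Omega e^{\alpha_N |u|^{N'}} dx < \infty.
\end{equation}
We write $|\cdot|_p$ for the norm of $L^p(\Omega)$, $\norm{u} = |\nabla u|_N$, $N' = N/(N - 1)$, and $\alpha_N = N \omega^{1/(N-1)}$, with $\omega$ the area of $S^{N-1}$. Let $\lambda_1 = \inf_{u \ne 0} \norm{u}^N/|u|_N^N$ be the first Dirichlet eigenvalue of $- \Delta_N$. For $\beta > 0$ and $0 < \lambda < \lambda_1$, Adimurthi \cite{Ad} solved the problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_N u & = \lambda u^{N-1} e^{\beta u^{N'}} - \mu && \text{in } \Omega\\
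u & > 0 && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
in the case $\mu = 0$. Related results are due to de Figueiredo et al.\ \cite{dFMR}, do \'O \cite{dO}, and Yang and Perera \cite{YP}.

This note concerns the semipositone case $\mu > 0$, in which the right-hand side is negative near $u = 0$ and the maximum principle no longer gives positivity. Our purpose is to give a simpler proof of the following theorem of Perera and Sim \cite[Theorem 1.1]{PS}.

\begin{theorem} \label{main}
Let $N \ge 2$, $\beta > 0$, and $0 < \lambda < \lambda_1$. There are $\mu^\ast > 0$ and $\alpha \in (0,1)$ such that problem \eqref{P} has a weak solution $u_\mu \in C^{1,\alpha}_0(\overline{\Omega})$ whenever $0 < \mu < \mu^\ast$.
\end{theorem}

We keep the general plan of \cite{PS} and of Perera et al.\ \cite{PSS}, which is to find a mountain pass solution without regard to its sign and then to obtain positivity by letting $\mu \to 0$. With $t^+ = \max\{t,0\}$, put
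\[
f(t) = \lambda\, (t^+)^{N-1} e^{\beta (t^+)^{N'}}, \qquad F(t) = \int_0^t f(s)\, ds, \qquad \sigma = \left(\frac{\alpha_N}{\beta}\right)^{1/N'}.
\]
The equation $- \Delta_N u = f(u) - \mu$ is the Euler-Lagrange equation of
\[
E_\mu(u) = \frac{1}{N} \norm{u}^N - \int_\Omega F(u)\, dx + \mu \int_\Omega u\, dx, \quad u \in \W,
\]
and it is a standard consequence of \eqref{TM} that $E_\mu$ is of class $C^1$.

The difficulty is that \eqref{TM} controls $f(u)$ only on balls of radius less than $\sigma$, and an energy bound below $\sigma^N/N$ does not place $u$ in such a ball. Perera and Sim overcome this by analyzing the weak limit of a sequence of almost critical points. They prove that the integrals of $F$ converge, exclude a zero limit, show that the limit solves the equation, and apply the concentration compactness lemma of Lions \cite{Li} to obtain strong convergence. Uniform bounds are then deduced from this convergence. Fu and Perera \cite{FP} later treated a singular version of \eqref{P} in the plane, again by compactness and regularity arguments. We replace the analysis of the weak limit with the following estimate for a single function.

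\begin{theorem} \label{apriori}
For each $c < \sigma^N/N$ there are $\delta, C > 0$ and $q > 1$ with the following property. If $u \in \W$ and
\[
0 \le \mu \le \delta, \qquad E_\mu(u) \le c, \qquad \|E_\mu'(u)\| \le \delta,
\]
then $\norm{u} \le C$ and $|f(u)|_q \le C$.
\end{theorem}

The reason is the inequality
\begin{equation} \label{key}
\norm{(u - M)^+}^N \le N E_0(u) - E_0'(u) \min\{u,M\}, \qquad M = \left(\frac{N - 1}{\beta}\right)^{1/N'},
\end{equation}
which holds for every $u \in \W$. It places the part of $u$ above height $M$ in a ball where \eqref{TM} applies, while the part below $M$ does not affect the rate of exponential growth.

Cutting a function at a fixed height and applying \eqref{TM} to the upper part is a known device for proving Lions' lemma (see \v{C}ern\'y et al.\ \cite{CCH} and Li et al.\ \cite{LLZ}). There the height depends on the weak limit of a sequence. The pointwise inequality behind \eqref{key} combines two familiar conditions, $NF(t) \le t f(t)$ and $F \le \text{const} \cdot f$ (see \cite{dFMR} for $N = 2$). Our contribution is to use these together with the test function $\min\{u,M\}$, so that the equation itself bounds the upper part, at a height known in advance. We have not seen this in the literature.

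Section \ref{S2} contains the proof of Theorem \ref{apriori}. In Section \ref{S3} we deduce Theorem \ref{main} from it by standard arguments. No result of \cite{PS} is used, nor is the existence of a solution for $\mu = 0$.

\section{Proof of Theorem \ref{apriori}} \label{S2}

We need one elementary inequality, with $M$ as in \eqref{key}.

\begin{lemma} \label{pointwise}
$N F(t) \le \min\{t,M\}\, f(t)$ for all $t \in \R$.
\end{lemma}

\begin{proof}
Both sides are continuous and vanish for $t \le 0$. For $t > 0$,
\[
f'(t) = \left(\frac{N - 1}{t} + \beta N' t^{N'-1}\right) f(t).
\]
So the derivative of the right-hand side of the asserted inequality is $f + t f' \ge N f$ on $(0,M)$, and $M f' \ge \beta N' M^{N'} f = N f$ on $(M,\infty)$. Integration gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
We will choose $\delta \le 1$. The constants $C_1$ and $C_2$ below do not depend on $u$, $\mu$, or $\delta$.

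First we test with $u$, as in Ambrosetti and Rabinowitz \cite{AR}:
\[
2N E_\mu(u) - E_\mu'(u)\, u = \norm{u}^N + \int_\Omega \big[u f(u) - 2N F(u)\big]\, dx + (2N - 1)\, \mu \int_\Omega u\, dx.
\]
By Lemma \ref{pointwise} and the monotonicity of $f$, the bracket is at least $(u - 2M) f(u) \ge - 2M f(2M)$. Hence $\norm{u}^N \le C_1 (1 + \norm{u})$, which bounds $\norm{u}$.

Next we test with $w = \min\{u,M\}$. Since $M > 0$, both $w$ and $v = u - w = (u - M)^+$ belong to $\W$. Their gradients are the restrictions of $\nabla u$ to $\{u \le M\}$ and $\{u > M\}$, respectively, so
\[
N E_\mu(u) - E_\mu'(u)\, w = \norm{v}^N + \int_\Omega \big[w f(u) - N F(u)\big]\, dx + \mu \int_\Omega (Nu - w)\, dx.
\]
The bracket is nonnegative by Lemma \ref{pointwise}, which for $\mu = 0$ proves \eqref{key}. As $\norm{w} \le \norm{u}$ and $|w| \le |u|$, we get
\[
\norm{v}^N \le Nc + \delta \norm{u} + (N + 1)\, \delta\, |u|_1 \le Nc + C_2\, \delta.
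\]
Fix $\tau \in (0,\sigma)$ with $\tau^N > Nc$, and then $\delta$ with $Nc + C_2\, \delta \le \tau^N$. Thus $\norm{v} \le \tau$.

Finally, fix $q$ with $1 < q < (\sigma/\tau)^{N'}$, so that $q \beta < \alpha_N/\tau^{N'}$. Since $s^{-N'} \log f(M + s) \to \beta$ as $s \to \infty$, there is a constant $C_3$ such that $f(M + s)^q \le C_3\, e^{\alpha_N (s/\tau)^{N'}}$ for all $s \ge 0$. Since $u \le M + v$,
\[
\int_\Omega f(u)^q\, dx \le C_3 \int_\Omega e^{\alpha_N (v/\tau)^{N'}} dx,
\]
and the last integral is bounded by \eqref{TM}.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{S3}

We begin with the mountain pass geometry. The upper bound comes from Moser's function \cite{Mo}, as in \cite{Ad,dFMR,PS,YP}.

\begin{lemma} \label{geometry}
There are $\mu_0, \rho, c_0 > 0$, $c < \sigma^N/N$, and $z \in \W$ with $\norm{z} > \rho$ such that, for $0 \le \mu < \mu_0$,
\[
\inf_{\norm{u} = \rho} E_\mu(u) > c_0, \qquad E_\mu(z) < 0, \qquad \max_{0 \le t \le 1} E_\mu(tz) < c.
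\]
\end{lemma}

\begin{proof}
The inequalities are strict and $E_\mu \to E_0$ uniformly on bounded sets as $\mu \to 0$, so we need only consider $\mu = 0$.

Lemma \ref{pointwise} and the inequality $e^s \le 1 + s e^s$ give
\[
N F(t) \le t f(t) \le \lambda\, |t|^N + \lambda \beta\, |t|^{N+N'} e^{\beta |t|^{N'}}.
\]
If $2 \beta \norm{u}^{N'} \le \alpha_N$, then $e^{\beta |u|^{N'}}$ is bounded in $L^2(\Omega)$ by \eqref{TM}. For such $u$, the Cauchy-Schwarz and Sobolev inequalities yield
\[
N E_0(u) \ge \left(1 - \frac{\lambda}{\lambda_1}\right) \norm{u}^N - C_4 \norm{u}^{N+N'}.
\]
As $\lambda < \lambda_1$, the first assertion holds for small $\rho$ and $c_0$.

Now take a closed ball $\overline{B_r(x_0)} \subset \Omega$, fix $L > 0$ with $\lambda r^N L^{N-1} > 2N$, and set
\[
m(x) = (\omega L)^{-1/N} \min\left\{L,\ \log^+ \frac{r}{|x - x_0|}\right\}, \qquad \varphi(t) = \lambda \int_\Omega m^N e^{\beta (tm)^{N'}} dx.
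\]
Then $\norm{m}^N = L^{-1} \int_{re^{-L}}^r ds/s = 1$. On the ball $|x - x_0| < re^{-L}$, whose volume is $\omega r^N e^{-NL}/N$, we have $m^N = L^{N-1}/\omega$ and $\beta (\sigma m)^{N'} = NL$. Therefore $\varphi(\sigma) \ge \lambda r^N L^{N-1}/N > 2$. Since $\varphi$ is continuous and increasing on $[0,\infty)$, there is $t_0 \in (0,\sigma)$ such that
\[
\frac{d}{dt}\, E_0(tm) = t^{N-1} \big(1 - \varphi(t)\big) \le - t^{N-1} \quad \text{for } t \ge t_0.
\]
So $E_0(tm) \to - \infty$ as $t \to \infty$, and since $F \ge 0$,
\[
\max_{t \ge 0} E_0(tm) = \max_{0 \le t \le t_0} E_0(tm) \le \frac{t_0^N}{N} < \frac{\sigma^N}{N}.
\]
Take $c \in (t_0^N/N,\sigma^N/N)$ and $z = Rm$ with $R$ large.
\end{proof}

Let $\delta$ and $q$ be given by Theorem \ref{apriori} for this $c$, and decrease $\mu_0$ so that $\mu_0 \le \delta$.

\begin{lemma} \label{existence}
For $0 < \mu < \mu_0$, there is a critical point $u_\mu$ of $E_\mu$ with $c_0 < E_\mu(u_\mu) < c$.
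\end{lemma}

\begin{proof}
We use the mountain pass theorem \cite{AR} in the form given by Br\'ezis and Nirenberg \cite[Theorem 2.2]{BN}. If $E$ is a $C^1$-functional on a Banach space, $\norm{z} > \rho > 0$, and $a = \inf_{\norm{u} = \rho} E(u) > \max\{E(0),E(z)\}$, then there is a sequence $(u_j)$ such that $E'(u_j) \to 0$ and $E(u_j)$ converges to a number in $[a,\, \max_{0 \le t \le 1} E(tz)]$.

For $E = E_\mu$, this number lies in $(c_0,c)$ by Lemma \ref{geometry}, so Theorem \ref{apriori} bounds $\norm{u_j}$ and $|f(u_j)|_q$ for large $j$. Along a subsequence, $u_j$ tends to some $u$ weakly in $\W$ and strongly in $L^{q/(q-1)}(\Omega)$. By convexity and the H\"older inequality,
\begin{align*}
\frac{\norm{u_j}^N - \norm{u}^N}{N} & \le \int_\Omega |\nabla u_j|^{N-2}\, \nabla u_j \cdot \nabla (u_j - u)\, dx\\
& = E_\mu'(u_j)(u_j - u) + \int_\Omega \big(f(u_j) - \mu\big)(u_j - u)\, dx \to 0.
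\end{align*}
Thus $\limsup \norm{u_j} \le \norm{u}$, and uniform convexity gives $u_j \to u$ in $\W$. We take $u_\mu = u$.
\end{proof}

It remains to prove regularity and positivity. We follow the closing argument of \cite{PSS,PS}, which uses three classical facts about a weak solution $u \in \W$ of $- \Delta_N u = h$.
\begin{enumerate}
\item[$(i)$] If $q > 1$ and $|h|_q \le K$, then $|u|_\infty$ is bounded in terms of $N$, $\Omega$, $q$, and $K$ (Guedda and V\'eron \cite[Proposition 1.3]{GV}).
\item[$(ii)$] If $|u|_\infty + |h|_\infty \le K$, then $u \in C^{1,\alpha}_0(\overline{\Omega})$, with $\alpha \in (0,1)$ and a bound for the norm depending only on $N$, $\Omega$, and $K$ (Lieberman \cite[Theorem 1]{Lb}).
\item[$(iii)$] If $0 \le h \in L^\infty(\Omega)$ and $u \in C^1_0(\overline{\Omega})$ is nonnegative and not identically zero, then $u$ is positive in $\Omega$ and has positive inward normal derivative on $\partial \Omega$ (V\'azquez \cite[Theorem 5]{Va}).
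\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
We have $- \Delta_N u_\mu = f(u_\mu) - \mu$. By Lemma \ref{existence} and Theorem \ref{apriori}, the right-hand side is bounded in $L^q(\Omega)$ uniformly for $0 < \mu < \mu_0$. So the family $(u_\mu)$ is bounded in $L^\infty(\Omega)$ by $(i)$, and then in $C^{1,\alpha}_0(\overline{\Omega})$ for some $\alpha \in (0,1)$ by $(ii)$.

Suppose there is a sequence $\mu_j \to 0$ such that no $u_{\mu_j}$ is positive throughout $\Omega$. By the Arzel\`a-Ascoli theorem, we may assume that $u_{\mu_j} \to u$ in $C^1_0(\overline{\Omega})$. Then $- \Delta_N u = f(u) \ge 0$ and $E_0(u) \ge c_0$, so $u \ne 0$, and testing with $\min\{u,0\}$ shows that $u \ge 0$. By $(iii)$, $u \ge \varepsilon d$ for some $\varepsilon > 0$, where $d(x) = \operatorname{dist}(x,\partial \Omega)$. Since $u_{\mu_j} - u$ vanishes on $\partial \Omega$, it follows that
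\[
u_{\mu_j} \ge \big(\varepsilon - |\nabla (u_{\mu_j} - u)|_\infty\big)\, d > 0 \quad \text{in } \Omega
\]
for large $j$, a contradiction. Hence there is $\mu^\ast \in (0,\mu_0)$ such that $u_\mu > 0$ in $\Omega$ for all $\mu \in (0,\mu^\ast)$, and these functions solve \eqref{P}.
\end{proof}

\end{document}
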